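\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{The Weyl barrier for triple product $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a fixed holomorphic cusp form. The central values
$L(1/2,f\otimes f\otimes\pi)$ satisfy a system of spectral identities, the
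crossing equations, from which the Weyl bound can be deduced by positivity. We
show that no better exponent can be deduced in this way: the system has exact
positive solutions with values of Weyl size, both in the spectral aspect and in
the weight aspect. We also show that amplification does not help if the dual
moments are estimated absolutely.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Weyl barrier}
Let $\pi_1,\pi_2$ be fixed cuspidal representations for $\SL_2(\Z)$, and let
$\pi_3$ have spectral parameter or weight of size $T$. Improving on Bernstein
and Reznikov \cite{BR}, Blomer, Jana and Nelson \cite{BJN} proved
\begin{equation}\label{weyl}
L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)\ll T^{4/3+\eps}.
\end{equation}
For holomorphic $\pi_1,\pi_2$ of equal weight and spherical $\pi_3$, the
corresponding period bound was extended to all lattices in \cite{ABK}, by means
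of one spectral identity and positivity. For Rankin--Selberg $L$-functions with
two varying factors see \cite{Wa}. The Weyl exponent has been beaten for
$\GL(2)$ in the $t$-aspect \cite{HMSS}, and one would like to beat it in
\eqref{weyl}.

We have not succeeded in this, and the present paper contains no new upper
bound for an $L$-function. What we prove is an obstruction. It is suggested in
\cite{BJN} that spectral methods end at the exponent $4/3$. We turn this into a
theorem for the identities attached to the fourth power of a holomorphic form.

Fix an even integer $k\geq2$. We write $\Gamma(a\pm z)=\Gamma(a+z)\Gamma(a-z)$ and
\[
b(t)=\frac{\Gamma(k-\frac12\pm it)}{\Gamma(k)^2},\qquad
dm(t)=2t\tanh(\pi t)\,dt\quad(t\geq0),\qquad d_n=2n+2k-1,
\]
and for $n\geq0$ we introduce the polynomials
\begin{equation}\label{defR}
R_n(t)={}_4F_3\Big(\genfrac{}{}{0pt}{}{-n,\ n+2k-1,\ \frac12+it,\ \frac12-it}{1,\ k,\ k};1\Big).
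\end{equation}
By a \emph{solution of the crossing equations} we mean a positive measure $\mu$
on $[0,\infty)\cup i(0,1/2]$ with finite moments and $\mu(\{i/2\})=1$, such that
\begin{equation}\label{crossing}
r_n(\mu):=\int R_n\,d\mu\quad
\begin{cases}=0,& n\text{ odd},\\ \geq0,& n\text{ even}.\end{cases}
\end{equation}
We put
\[
\Lc_\mu(t)=\mu(\{t\})/b(t),\qquad \Mc_\mu(n)=d_nr_n(\mu).
\]

If $f$ is a cusp form of weight $k$ for any lattice, normalized so that
$y^k|f|^2$ has mean value $1$, then the spectral measure of $y^k|f|^2$ is a
solution (see \cite{KMP} and \S\ref{forms}). If $f$ is a Hecke eigenform for
$\SL_2(\Z)$, the Watson--Ichino formula \cite{Wat,Ic} gives, for this measure
and even $n$,
\[
\Lc_\mu(t)\asymp_f\sum_{t_u=t}\frac{L(1/2,f\otimes f\otimes u)}{L(1,\Ad u)},
\qquad
\Mc_\mu(n)\asymp_f\sum_{g}\frac{L(1/2,f\otimes f\otimes g)}{L(1,\Ad g)},
\]
where $u$ runs over Hecke--Maa{\ss} cusp forms and $g$ over Hecke cusp forms of
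weight $2k+2n$. The Weyl bound therefore corresponds to
$\Lc_\mu(t)\ll t^{4/3+\eps}$ and $\Mc_\mu(n)\ll n^{4/3+\eps}$.

\begin{theorem}\label{thm1}
Let $1\leq\alpha\leq4/3$ and $\eps>0$. There is a solution $\mu$ of the
crossing equations such that
\begin{align*}
\#\{t\in[T,2T]:\Lc_\mu(t)\geq T^{\alpha-\eps}\}&\gg T^{4-3\alpha},\\
\#\{n\in[T,2T]:\Mc_\mu(n)\geq T^{\alpha-\eps}\}&\gg T^{4-3\alpha}
\end{align*}
along a sequence $T\to\infty$. In particular, \eqref{crossing} implies neither
$\Lc_\mu(t)\ll t^{4/3-\delta}$ nor $\Mc_\mu(n)\ll n^{4/3-\delta}$ for any
$\delta>0$.
\end{theorem}

For the first moment in a window of length $H$, the method of \cite{BJN} leads
to the error term $O(T^{3/2+\eps}H^{-1/2})$. This is also the limit of
\eqref{crossing}.

\begin{theorem}\label{thm2}
Let $1/3\leq\theta<1$ and $\eps>0$. There is a solution $\mu$ of the crossing
equations such that, with $H=\lceil T^\theta\rceil$,
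\[
\sum_{\substack{T\leq n<T+2H\\ n\text{ even}}}\big(\Mc_\mu(n)-2d_n\big)
=T^{3/2-\eps}H^{-1/2}
\]
along a sequence of even integers $T\to\infty$.
\end{theorem}

Our last result concerns amplification. A finitely supported function $h$ on
the even integers $n\geq0$ gives rise to the reciprocity formula
\begin{equation}\label{recip}
\sum_nh(n)\Mc_\mu(n)=\sum_nd_nh(n)+\int_{t\neq i/2}\tilde h(t)\,\frac{d\mu(t)}{b(t)},
\qquad \tilde h=b\sum_nd_nh(n)R_n .
\end{equation}
Estimating the dual moment by Lindel\"of on average amounts to replacing the
integral with $\|\tilde h\|_1=\int|\tilde h|\,dm$. After a twist by the
$\ell$-th Hecke eigenvalue, the dual moment has level $\ell$ and carries a
factor $\ell^{-1/2}$, cf.\ \cite{BK}, so the corresponding estimate is
$\ell^{1/2}\|\tilde h\|_1$. Let $\tau$ be the divisor function. We call a real
sequence $\lambda(\ell)$ \emph{tempered} if it satisfies the Hecke relations
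and $|\lambda(\ell)|\leq\tau(\ell)$.

\begin{theorem}\label{thm3}
Let $h_1,\dots,h_L$ be finitely supported real functions on the even integers
$n\geq0$. Suppose that $\sum_{\ell}h_\ell(n)\lambda(\ell)\geq0$ for all $n$ and
all tempered $\lambda$. Then for every even $T\geq2$ and every tempered
$\lambda$ we have
\[
\sum_nd_nh_1(n)+\sum_{\ell\leq L}\ell^{1/2}\|\tilde h_\ell\|_1
\gg_{k,\eps}\frac{T^{4/3}}{(LT)^{\eps}}\sum_{\ell\leq L}h_\ell(T)\lambda(\ell).
\]
\end{theorem}

\subsection{Remarks} ${}$

1) The frequency $T^{4-3\alpha}$ in Theorem \ref{thm1} is the one that
saturates a third moment bound of size $T^{4+\eps}$. When the two fixed forms
are Eisenstein series, this bound is Jutila's twelfth moment estimate \cite{Ju}.
\medskip

2) The left hand side in Theorem \ref{thm3} is the diagonal term plus the
absolute bound for the dual moments. The sum on the right is the weight given
to the form one wants to isolate. The test function may depend on $\ell$ in an
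arbitrary way.
\medskip

3) Our solutions do not come from automorphic forms. They have an absolutely
continuous part and carry no Hecke action. Nothing here excludes an improvement
of \eqref{weyl} that uses the discreteness of the spectrum, the arithmetic of
Fourier coefficients, or further correlators. Indeed, the crossing equations
for \emph{all} quadruples of forms characterize compact hyperbolic surfaces
\cite{Ad}.

\subsection{Comparison with earlier work}
Expanding a fourfold product in two ways is the basic device of \cite{BR,MV}.
The system \eqref{crossing} is, up to normalization, the linear program of
Kravchuk, Maz\'a\v{c} and Pal \cite{KMP}. Its kernels are Wilson polynomials
and Wilson functions, as is known from \cite{Gr,HvR}. The exact formul\ae{} in
\S\ref{exact} are variants of those in this literature.

Heuristic explanations of the exponent $4/3$ appear in \cite{BJN,ABK}. A
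window of length $H$ is dual to a range of length $T/H$, and the two sides
balance at $H=T^{1/3}$. This leaves open the possibility of a better test
function, for instance one that oscillates. We exclude all test functions at
once by constructing fictitious spectra. The same strategy has been used for
sphere packing \cite{CT} and for the zeros of the zeta function \cite{LR}.

\subsection{Spikes and their compensation}
We start from an explicit solution with a smooth density. We add a spike of
mass $V$ at a point of size $T$, and we remove the same mass uniformly from a
surrounding interval of length $H$. This preserves positivity as long as $V$ is
smaller than $TH$. The crossing equations then force a correction at every
other spectral parameter.

The relative size of the correction has two maxima. The first lies near $T/H$
and equals $VT^{-3/2}H^{1/2}$. The second lies at the turning point $t=n$ of
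the polynomials \eqref{defR} and equals $VT^{-4/3}$. For $H=T^{1/3}$, all three
constraints allow $V=T^{4/3-\eps}$. To accommodate many spikes we choose their
positions at random.

\subsection{Plan for the paper}
In \S\ref{exact} we derive \eqref{crossing} and produce two families of exact
perturbations. In \S\ref{barnes} we bound their kernels uniformly in both
parameters. The theorems are proved in \S\ref{final}.

\section{Preliminaries}

\subsection{Basic notation}
Implied constants may depend on $k$ and on the small parameters $\eps,\delta$.
We write $\jb{x}=1+|x|$, and $(a)_l$ is the Pochhammer symbol. The notation
$A\preccurlyeq B$ means $A\ll_\delta T^\delta B$ for every $\delta>0$. We put
\[
\psi_n(t)=b(t)R_n(t),\qquad
P(t)=\frac{\Gamma(k-\frac12\pm it)}{\Gamma(\frac12\pm it)}\asymp\jb{t}^{2k-2}.
\]

\subsection{Wilson polynomials}
The $R_n$ are the Wilson polynomials with parameters
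$(\frac12,\frac12,k-\frac12,k-\frac12)$, normalized by $R_n(i/2)=1$. Their
orthogonality and recurrence relations \cite[\S9.1]{KLS} read
\begin{gather}
\int\psi_n\psi_{n'}\,dm=\delta_{n=n'}/d_n,\label{orth}\\
c_n(\psi_{n+1}-\psi_n)-c_{n-1}(\psi_n-\psi_{n-1})=-(\tfrac14+t^2)d_n\psi_n,\label{rec}
\end{gather}
where $c_n=\frac12(n+1)(n+k)(n+2k-1)$. We need two beta integrals. For
$\Re p>1/2$ and integers $l\geq0$, the total mass of the continuous dual Hahn
weight \cite[\S9.3]{KLS} gives
\begin{equation}\label{beta1}
\int(\tfrac12+it)_l(\tfrac12-it)_l\,\frac{\Gamma(p-\frac12\pm it)}{\Gamma(p)^2}\,dm(t)
=l!\,(p)_l .
\end{equation}
For real $x$, Barnes' first lemma gives
\begin{equation}\label{beta2}
\int_{\Re p=1/4}l!\,(p)_l\,\frac{\Gamma(\frac12-p\pm ix)\Gamma(p)^2}{\Gamma(\frac12\pm ix)^2}\,\frac{dp}{2\pi i}
=(\tfrac12+ix)_l(\tfrac12-ix)_l .
\end{equation}

\subsection{Oscillatory integrals}
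\begin{lemma}\label{vdc}
Let $G$ be smooth and non-vanishing on an interval $I$. Let $\phi$ be a smooth
real function with $\phi''\neq0$ and $\int_I|G'/G-i\phi'|\ll1$. Then
\[
\int_IG\ll\sup_I|G|\cdot
\min\Big(|I|,\ \big(\inf_I|\phi'|\big)^{-1},\ \big(\inf_I|\phi''|\big)^{-1/2}\Big).
\]
An additional factor $\omega$ in the integrand multiplies this bound by
$\sup|\omega|+\int|\omega'|$.
\end{lemma}

\begin{proof}
The function $Ge^{-i\phi}$ has total variation $O(\sup|G|)$. Apply the first
and second derivative tests \cite[Lemmas 4.2 and 4.4]{Ti} and integrate by parts.
\end{proof}

\section{The crossing equations}\label{exact}

\subsection{Solutions from cusp forms}\label{forms}
This subsection explains the definition and is not needed for the proofs. Give
$\Gamma\backslash\PSL_2(\R)$ its invariant probability measure. Let
$\phi_0,\phi_1,\dots$ be the orthonormal basis of weight vectors of the
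discrete series $D_k$ generated by $f$, so that $|\phi_0|^2=y^k|f|^2$. We have
$D_k\otimes D_k=\bigoplus_nD_{2k+2n}$. Pointwise multiplication scales squared
norms on the $n$-th summand by some $r_n\geq0$. It annihilates the summands
with $n$ odd, since these are antisymmetric.

We evaluate $\sum_j\frac{(k)_j}{j!}\|\phi_0\phi_j\|^2x^j$ in two ways. On the
one hand, $(1-x)^k\sum_j\frac{(k)_j}{j!}|\phi_j|^2x^j$ is the mean of
$|\phi_0|^2$ over a circle of radius $2\operatorname{arctanh}\sqrt x$. On the
other hand, we can decompose $\phi_0\otimes\phi_j$ by the Clebsch--Gordan
formula. If $\mu$ is the spectral measure of $|\phi_0|^2$, we obtain
\[
(1-x)^{-k}\int{}_2F_1\Big(\tfrac12+it,\tfrac12-it;1;\frac{x}{x-1}\Big)d\mu(t)
=\sum_nr_nB_n(x),
\]
where
\[
B_n(x)=\frac{(k)_n^2}{n!\,(n+2k-1)_n}\,x^n\,{}_2F_1(k+n,k+n;2k+2n;x).
\]
Inserting the standard expansion (cf.\ \cite{HvR})
\[
\frac{(-x)^l}{(1-x)^{k+l}}=\sum_{n}\frac{(-n)_l(n+2k-1)_l}{(k)_l^2}B_n(x)
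\]
and comparing power series gives $r_n=r_n(\mu)$, and hence \eqref{crossing}.

\subsection{An explicit solution and the crossing kernel}
Define $d\mu_0=\delta_{i/2}+b\,dm$. For $x,t\geq0$ let
\begin{equation}\label{defK}
K(x,t)=P(x)\int_{\Re p=1/4}
\frac{\Gamma(\frac12-p\pm ix)}{\Gamma(\frac12\pm ix)}\,
\frac{\Gamma(k-\frac12-p\pm it)}{\Gamma(k-\frac12\pm it)}\,
\frac{\Gamma(p)^2}{\Gamma(k-p)^2}\,\frac{dp}{2\pi i}.
\end{equation}
This is a real number.

\begin{lemma}\label{kernel}
We have $r_n(\mu_0)=1+(-1)^n$ and
\[
\int K(x,t)\psi_n(t)\,dm(t)=(-1)^n\psi_n(x).
\]
\end{lemma}

\begin{proof}
Let $Q_n(p)={}_3F_2(-n,n+2k-1,p;k,k;1)$, a polynomial in $p$. For $0<\Re p<k$ we have
\[
Q_n(p)=\frac{\Gamma(k)}{\Gamma(p)\Gamma(k-p)}\int_0^1{}_2F_1(-n,n+2k-1;k;v)\,
v^{p-1}(1-v)^{k-p-1}dv.
\]
The ${}_2F_1$ is a Gegenbauer polynomial, which acquires the sign $(-1)^n$
under $v\mapsto1-v$. Hence $Q_n(k-p)=(-1)^nQ_n(p)$. Applying \eqref{beta1} and
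\eqref{beta2} termwise, we find
\begin{gather}
\int R_n(t)\,\frac{\Gamma(p-\frac12\pm it)}{\Gamma(p)^2}\,dm(t)=Q_n(p)
\qquad(\Re p>\tfrac12),\label{RQ}\\
\int_{\Re p=1/4}Q_n(p)\,\frac{\Gamma(\frac12-p\pm ix)\Gamma(p)^2}{\Gamma(\frac12\pm ix)^2}\,
\frac{dp}{2\pi i}=R_n(x).\label{QR}
\end{gather}
Taking $p=k$ in \eqref{RQ} gives $\int\psi_n\,dm=(-1)^nQ_n(0)=(-1)^n$, which is
the first claim.

For the second we insert \eqref{defK}. The double integral converges
absolutely: the $t$-integral of absolute values, including the factor
$\Gamma(k-p)^{-2}$, grows polynomially in $p$, and the remaining factors decay
exponentially. We evaluate the $t$-integral by \eqref{RQ} with $k-p$ in place
of $p$, use the symmetry of $Q_n$, and conclude with \eqref{QR}.
\end{proof}

\subsection{Perturbations}\label{pert}
Let $\xi$ be a finite real measure of compact support. If $\xi$ lives on
$(0,\infty)$, we define its \emph{spectral perturbation} by
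\[
d\nu(t)=b(t)\,d\xi(t)+\Big(\int K(x,t)\,d\xi(x)\Big)b(t)\,dm(t).
\]
If $\xi$ lives on the even integers $n\geq0$, we define its \emph{weight
perturbation} by
\[
d\nu(t)=\Big(\sum_n\xi(\{n\})\psi_n(t)\Big)b(t)\,dm(t).
\]
By Lemma \ref{kernel} and \eqref{orth}, we have in the two cases
\begin{equation}\label{rnu}
r_n(\nu)=(1+(-1)^n)\int\psi_n\,d\xi,\qquad\text{respectively}\qquad
r_n(\nu)=\frac{\xi(\{n\})}{d_n}.
\end{equation}
In particular $r_n(\nu)=0$ for odd $n$. We call $\nu$ \emph{$\eta$-small} if
\[
d\nu\geq-\eta\,b\,dm\qquad\text{and}\qquad r_n(\nu)\geq-\eta\quad\text{for all }n.
\]
Suppose that $\nu_i$ is $\eta_i$-small, that $\sum\eta_i\leq1$, and that
$\sum|\nu_i|$ has finite moments. Then $\mu_0+\sum\nu_i$ is a solution of the
crossing equations.

\section{Two Mellin--Barnes integrals}\label{barnes}

\subsection{The polynomials}
\begin{prop}\label{propW}
For $t\geq20n$ we have $\psi_n(t)\ll e^{-t}$. For $n\geq1$, $0\leq t\leq20n$
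and $\delta>0$ we have
\begin{equation}\label{psibound}
\psi_n(t)\ll n^{-1+\delta}\Big(\jb{t}^{-1/2}+\big(n^{4/3}+|n^2-t^2|\big)^{-1/4}\Big).
\end{equation}
If $t\leq n/2$, then moreover
\begin{equation}\label{psidiff}
\psi_{n+1}(t)-\psi_n(t)\ll n^{-2+\delta}\jb{t}^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
A termwise estimate of \eqref{defR} gives
\[
|R_n(t)|\leq\sum_l\frac{((n+k)(n+t))^{2l}}{l!^4}\leq\exp\big(4\sqrt{(n+k)(n+t)}\big).
\]
Since $b(t)\asymp\jb{t}^{2k-2}e^{-\pi t}$, the first claim follows. Assume from
now on that $n\geq1$ and $t\leq20n$.

\medskip
\textbf{Step 1: the integral.} For $0<\sigma<1/2$ we have
\begin{equation}\label{MB}
\psi_n(t)=\frac{n!\,P(t)}{\Gamma(n+2k-1)}\int_{\Re p=\sigma}
\frac{\Gamma(n+2k-1-p)\,\Gamma(\frac12-p\pm it)\,\Gamma(p)}
{\Gamma(n+1+p)\,\Gamma(1-p)\,\Gamma(k-p)^2}\,\frac{dp}{2\pi i}.
\end{equation}
Indeed, the integrand is $O_{n,t}(|p|^{-2})$ for large $p$ with
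$\Re p\leq\sigma$, and the residues at $p=0,-1,\dots,-n$ are the terms of
\eqref{defR}. We take $\sigma=1/2-\delta/4$ with $\delta$ small. Let $G(y)$ be
the integrand at $p=\sigma+iy$, including the factor in front. By complex
conjugation it suffices to treat $y\geq0$. Stirling's formula gives
\begin{equation}\label{Gsize}
|G(y)|\asymp\frac1{\jb{y}^2}\Big(\frac{\jb{t}(n+y)}{n\jb{y}}\Big)^{2k-2}
\Big(\frac{\jb{y}^4}{(n+y)^2\jb{y-t}\jb{y+t}}\Big)^{\sigma}e^{-\pi\max(t-y,0)}.
\end{equation}
Because of the exponential factor, the range $y\leq t+1$ contributes
\[
\ll\jb{t}^{-2}(\jb{t}^3/n^2)^\sigma\ll n^{-1+\delta}\jb{t}^{-1/2}.
\]

\medskip
\textbf{Step 2: the phase.} We split the rest into pieces $U\leq y-t\leq2U$,
where $U\geq1$ is a power of $2$, and put $Z=t+U$. On such a piece we
substitute $z=1/y$, so that the integrand becomes $y^2G(y)$. By \eqref{Gsize},
\begin{equation}\label{amp}
y^2G(y)\ll\big(Z^3(n+Z)^{-2}U^{-1}\big)^\sigma .
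\end{equation}
From $\Gamma'/\Gamma(w)=\log w+O(1/|w|)$ we get
\[
\frac{G'(y)}{G(y)}=-i\log\frac{(n^2+y^2)(y^2-t^2)}{y^4}+O\Big(\frac1U\Big).
\]
So Lemma \ref{vdc} applies in the variable $z$ with
\[
\phi'(z)=n^2g(n^2z^2)-t^2g(-t^2z^2),\qquad
g(w)=\frac{\log(1+w)}{w}=\int_0^1\frac{dv}{1+vw}.
\]
We have $-g'(w)\gg(1+w)^{-2}$ for $w\geq0$, and $-g'(w)\gg(1+w)^{-1}$ for
$-1<w\leq0$. The two terms of $\phi''$ thus have the same sign, and
\begin{equation}\label{second}
|\phi''(z)|\gg\frac{n^4z}{(1+n^2z^2)^2}+\frac{t^4z}{1-t^2z^2}.
\end{equation}

\medskip
\textbf{Step 3: the range $Z\leq60n$.} Here \eqref{second} gives
$|\phi''|\gg Z^3+t^4/U\gg Z^4/U$. By \eqref{amp} and Lemma \ref{vdc}, each of
these $O(\log 2n)$ pieces contributes $\ll n^{-1+\delta/2}Z^{-1/2}$. This is
acceptable, as $Z\geq\jb{t}$.

\medskip
\textbf{Step 4: the range $Z>60n$.} Now the amplitude \eqref{amp} is bounded,
the interval has length $O(1/Z)$, and
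\[
|\phi''|\gg n^4/Z,\qquad\phi'=n^2-t^2+O(n^4/Z^2).
\]
Put $D=n^{4/3}+|n^2-t^2|$, and let $C$ be a large constant. By the second
derivative test, the pieces with $Z\leq Cn^2D^{-1/2}$ contribute in total
$\ll n^{-1}D^{-1/4}$. Consider the other pieces. If $D\leq2n^{4/3}$, their
total length is $O(n^{-4/3})$. If $D>2n^{4/3}$, then $|\phi'|\gg D$ on them,
and they contribute
\[
\ll\sum_Z\min(D^{-1},Z^{-1})\ll D^{-1}\log 2n\ll n^{-1}D^{-1/4}\log 2n.
\]
This proves \eqref{psibound}.

\medskip
\textbf{Step 5: differences.} Let $t\leq n/2$. We put $M=\lceil n/\jb{t}\rceil$,
$w_j=c_j(\psi_{j+1}-\psi_j)$ and $S=\max_{n\leq j\leq2n}|\psi_j(t)|$. By
\eqref{rec} we have $w_j-w_n\ll\jb{t}^2MnS$ for $n\leq j<n+M$. On the other
hand,
\[
\sum_{n\leq j<n+M}w_j/c_j=\psi_{n+M}-\psi_n\ll S .
\]
As $c_j\asymp n^3$, it follows that
$w_n\ll n^3S/M+\jb{t}^2MnS\ll n^2\jb{t}S$. By \eqref{psibound} we have
$S\ll n^{-1+\delta}\jb{t}^{-1/2}$, and \eqref{psidiff} follows.
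\end{proof}

\subsection{The crossing kernel}
\begin{prop}\label{propK}
Let $x$ be large and $\delta>0$. For $t\leq x/2$ we have
\[
K(x,t)\ll x^{-1+\delta}\jb{t}^{-1/2},\qquad
\partial_xK(x,t)\ll x^{-2+\delta}\jb{t}^{1/2}.
\]
For $t\geq x/2$ we have $K(x,t)\ll\min(x^{-3/2+\delta},x^{2k}t^{-1/2})$.
\end{prop}

\begin{proof}
Let $G$ be the integrand of \eqref{defK}, including the factor $P(x)$, at
$p=\sigma+iy$ with $y\geq0$. Away from the poles,
\begin{equation}\label{Ksize}
G\ll\Big(\frac{x}{\jb{t}}\Big)^{2k-2}
\frac{(\jb{t-y}\jb{t+y})^{k-1-\sigma}}{(\jb{x-y}\jb{x+y})^{\sigma}}\,
\jb{y}^{4\sigma-2k}e^{-\pi\max(y-x,0)-\pi\max(y-t,0)}.
\end{equation}
Put $u=\min(x,t)$. We split $1\leq y\leq u-1$ into $O(\log x)$ intervals, on
each of which $\min(y,u-y)\asymp U$ for some $U\geq1$. On such an interval the
logarithmic derivative of $G$ with respect to $y$ is $i\phi'(y)+O(1/U)$, where
\[
\phi'(y)=-\log\frac{(x^2-y^2)(t^2-y^2)}{y^4},\qquad
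\phi''(y)\geq\frac4y+\frac{2y}{u^2-y^2}\gg\frac1U .
\]
By Lemma \ref{vdc}, the interval contributes $\ll U^{1/2}\sup|G|$ on any fixed
vertical line. We estimate the ranges $y\leq1$ and $y\geq u-1$ trivially. In
the latter, \eqref{Ksize} decays exponentially in $y-u$.

Suppose that $t\leq x/2$. We move the contour to $\sigma=k-1/2-\delta/10$. The
poles that we cross have $|y|=x$, so their residues are $O(e^{-x})$. On the new
line, for $y\leq t$,
\[
G\ll x^{-1+\delta/2}\jb{t}^{-1/2}\jb{t-y}^{-1/2}.
\]
Since $U\ll\jb{t-y}$, the bound for $K$ follows. Differentiation with respect
to $x$ multiplies $G$ by a function $\omega$ satisfying $\omega\ll\jb{y}/x$ and
$\partial_y\omega\ll1/x$ for $y\leq3x/4$. The residues and the range $y>3x/4$
remain exponentially small. The last assertion of Lemma \ref{vdc} now gives the
bound for $\partial_xK$.

Suppose that $t\geq x/2$. We use the contour with $\sigma=k-1/2$ for
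$|y|\leq x/4$ and $\sigma=0$ for $|y|\geq x/4$, joined by horizontal segments.
No poles are crossed. By \eqref{Ksize} we have $G\ll x^{-2}e^{-\max(y-u,0)}$ on
the whole contour, whence $K\ll x^{-3/2}\log x$. Finally, the bound
$x^{2k}t^{-1/2}$ is the trivial estimate on the line $\sigma=1/4$.
\end{proof}

\subsection{Summary}
We use the preceding results in the following form.

\begin{lemma}\label{summary}
Let $T$ be large and $1\leq H\leq T$. Let $\kappa$ be one of the functions
\[
x\mapsto K(x,t),\qquad x\mapsto\psi_n(x),\qquad x\mapsto\psi_x(t),
\]
where $t\geq0$ and $n\geq0$ are arbitrary. The variable $x$ ranges over
$[T,2T)$, and in the last case over the even integers in this interval. Then at
least one of the following holds, uniformly in $t$ and $n$:
\begin{enumerate}
\item[(a)] $\kappa(x)-\kappa(x')\preccurlyeq T^{-3/2}H^{1/2}$ whenever $|x-x'|\leq4H$;
\item[(b)] $\kappa\preccurlyeq T^{-4/3}$, and the mean value of $\kappa^2$ is
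$\preccurlyeq T^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first and third functions with $t\leq T/2$, the difference in (a) is
\[
\preccurlyeq\min\big(T^{-1}\jb{t}^{-1/2},\,HT^{-2}\jb{t}^{1/2}\big)\leq T^{-3/2}H^{1/2}.
\]
For $t\geq T/2$ the first function is $\preccurlyeq T^{-3/2}$, so (a) holds
again. In the remaining cases let $v$ denote the parameter $n$ or $t$.
Proposition \ref{propW} gives
\[
\kappa(x)\preccurlyeq T^{-3/2}+T^{-5/4}\big(T^{1/3}+|x-v|\big)^{-1/4},
\]
which implies (b).
\end{proof}

\section{Proof of the main results}\label{final}

\subsection{Proof of Theorem \ref{thm1}}
We may assume that $\eps$ is small. For large $N$ put
\[
H=\lceil N^{\alpha-1}\rceil,\qquad J=\lceil N^{4-3\alpha}\rceil,\qquad
T=2JH^3\asymp N,\qquad V=T^{1-\eps/2}H .
\]
Then $H\leq T^{1/3}$ and $V\geq T^{\alpha-\eps}$. Divide $[T,2T)$ into $J$ long
intervals of length $2H^3$, and each of these into short intervals of length
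$2H$.

We run two constructions in parallel. In the spectral case, ``uniform'' refers
to Lebesgue measure. In the weight case it refers to counting measure on the
even integers. Choose independent points $x_1,\dots,x_J$, with $x_j$ uniform in
the $j$-th long interval. Let $\upsilon_j$ be the uniform probability measure
on the short interval containing $x_j$, and set
\[
\xi=V\sum_{j\leq J}(\delta_{x_j}-\upsilon_j).
\]
We claim that the points can be chosen such that
\begin{equation}\label{claim}
\Big|\int\kappa\,d\xi\Big|\leq T^{-\eps/4}
\end{equation}
for all functions $\kappa$ of Lemma \ref{summary}. Here we use the first two
families in the spectral case and the third in the weight case.

Fix $\kappa$, and let $Y_j=V(\kappa(x_j)-\int\kappa\,d\upsilon_j)$. These
variables are independent. They have mean zero, since $\upsilon_j$ is the
conditional law of $x_j$ given its short interval. Under either alternative of
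Lemma \ref{summary},
\[
Y_j\preccurlyeq VT^{-4/3}\leq T^{-\eps/2},\qquad
\sum_j\mathbb{E}Y_j^2\preccurlyeq JV^2HT^{-3}\leq T^{-\eps}.
\]
By Bernstein's inequality, the event $|\sum_jY_j|>\frac12T^{-\eps/4}$ has
probability at most $\exp(-T^{\eps/8})$ for large $T$.

It remains to reduce to $T^{O(1)}$ functions $\kappa$. The total variation of
$\xi$ is at most $2JV\leq T^2$. So by Propositions \ref{propW} and \ref{propK},
\eqref{claim} holds trivially if the parameter $n$ or $t$ exceeds $T^{4k+6}$.
For smaller $t$, differentiation of \eqref{defK} and \eqref{MB} under the
integral sign shows that $\partial_t\kappa\ll T^{O(1)}$. It is therefore enough
to consider $t$ in a grid of spacing $T^{-A}$ with $A$ large and fixed. The
union bound proves the claim.

Let $\nu$ be the spectral or weight perturbation attached to $\xi$. In the
spectral case, the negative part of $\xi$ has density at most
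$V/(2H)\leq T^{1-\eps/2}$, so it is bounded by $T^{-\eps/2}\,dm$. In the weight
case, $\xi(\{n\})/d_n\geq-T^{-\eps/2}$. Together with \eqref{rnu} and
\eqref{claim}, this shows that $\nu$ is $2T^{-\eps/4}$-small in both cases.
Moreover, $|\nu|$ is bounded by $2T^{-\eps/4}b\,dm$ plus atoms in $[T,2T]$ of
total mass $O(e^{-T})$.

Now let $N$ run through a rapidly increasing sequence, and add to $\mu_0$ both
perturbations for every $N$. By \S\ref{pert}, the result $\mu$ is a solution.
At the points of the spectral construction we have $\Lc_\mu(x_j)\geq V$. At a
point $n=x_j$ of the weight construction we have
\[
\Mc_\mu(n)\geq d_n+V-V/H\geq V.
\]
Since $J\asymp T^{4-3\alpha}$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $T$ be large and even, and put $V=T^{3/2-\eps}H^{-1/2}$. Let $\upsilon$ and
$\upsilon'$ be the uniform probability measures on the even integers in
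$[T,T+2H)$ and $[T+2H,T+4H)$. Take $\xi=V(\upsilon-\upsilon')$. As
$H\geq T^{1/3}$, we have $|\xi(\{n\})|/d_n\leq V/(TH)\leq T^{-\eps}$, and Lemma
\ref{summary} gives
\[
\sum_n\xi(\{n\})\psi_n(t)\preccurlyeq V\big(T^{-3/2}H^{1/2}+T^{-4/3}\big)\ll T^{-\eps}.
\]
So the weight perturbation of $\xi$ is $T^{-\eps/2}$-small. We add these
perturbations to $\mu_0$ along a rapidly increasing sequence of $T$. By
\eqref{rnu}, the resulting solution satisfies $\Mc_\mu(n)=2d_n+V/H$ for even
$n\in[T,T+2H)$. \qed

\subsection{Proof of Theorem \ref{thm3}}
By \eqref{orth}, the transform in \eqref{recip} is inverted by
$h(n)=\int\tilde h\,\psi_n\,dm$. We claim that for every integer $H\geq T^{1/3}$,
\begin{equation}\label{uncertainty}
|h(T)|\preccurlyeq\frac1{TH}\sum_nd_n|h(n)|+T^{-3/2}H^{1/2}\|\tilde h\|_1 .
\end{equation}
If $T$ is large and $H\leq T/2$, we compare $h(T)$ with the average of $h$ over
the even integers in $[T,T+2H)$, and bound the difference by Lemma
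\ref{summary}. Otherwise we use $\sup_t|\psi_T(t)|\preccurlyeq T^{-1}$, which
follows from Proposition \ref{propW}.

Give the tempered sequences the product of the Sato--Tate measures. The
functions $\lambda\mapsto\lambda(\ell)$ are orthonormal. Hence $h_\ell(n)$ is
the integral of $\lambda(\ell)$ against the non-negative function
$\sum_{\ell'}h_{\ell'}(n)\lambda(\ell')$, whose own integral is $h_1(n)$. It
follows that $|h_\ell(n)|\leq\tau(\ell)h_1(n)$. We apply \eqref{uncertainty} to
$h_\ell$ with $H=\lceil\ell T^{1/3}\rceil$ and obtain
\[
|h_\ell(T)|\preccurlyeq T^{-4/3}\Big(\frac{\tau(\ell)}{\ell}\sum_nd_nh_1(n)
+\ell^{1/2}\|\tilde h_\ell\|_1\Big).
\]
Multiplying by $|\lambda(\ell)|\leq\tau(\ell)$ and summing over $\ell\leq L$
completes the proof. \qed

\end{document}
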